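# Synthetic Microgravity Independent of Laser Power for Quantum Degenerate Gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Light can make an ultracold gas weightless in an ordinary laboratory. When the force comes from an intensity gradient, however, a fractional error in laser power leaves the same fraction of gravity, and the required power grows as the square of the height. Here we show theoretically that both limits disappear when gravity is balanced by the recoil from pairs of chirped hyperbolic-secant Raman pulses. We prove that, up to exponentially small truncation terms, the quantum state of a levitated atom is independent of the intensity of every pulse. It follows gravity-free evolution with exponentially small error over a wide range of velocities. For interacting, continuously trapped gases we bound the residual acceleration uniformly in atom number. For slow $^{87}$Rb atoms subject to trap and interatomic forces below $10^{-4}$ of their weight, the bound is $7\times10^{-7}g$, four orders of magnitude below the level demonstrated with painted potentials. The estimated mean power is 80 mW for a region 20 mm tall. These results are derived within a stated model; no experiment or simulation is reported.

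---

Gravity limits how long an ultracold gas can be observed and how far it can be diluted. Drop towers and sounding rockets lift these limits for short periods [1,2]. Magnetic levitation has allowed 1 s of expansion and micro-$g$ measurements, but it needs a magnetic moment and adds curvature [3]. A light shift that is linear in height works for nonmagnetic states as well [4,5]. LeDesma *et al.* recently used such a painted potential to create synthetic microgravity over $400\,\mu$m with 1.6 W of light [6]. They calibrated the force to about $3\times10^{-2}g$ and measured a residual acceleration of $(-0.007\pm0.012)g$.

Photon recoil offers a force set by a wavelength and a repetition rate. Impens, Bouyer and Bordé proposed levitation by Raman pulses [7,8], and Hughes, Burke and Sackett suspended a condensate for 100 Bragg reflections [9]. A correct mean force does not by itself reproduce free evolution, because each pulse also imprints a phase that depends on velocity and intensity. In Ref. [9], a reflection error below $5\times10^{-3}$ required velocities within $\pm0.3$ mm/s, and intensity-dependent phases dominated the interferometric uncertainty. Adiabatic passage makes the transfer robust, and its dynamic phase can be cancelled in pulse pairs [10–12], but that cancellation relies on matched intensities. Magic Floquet–Bloch bands suppress intensity noise for atoms moving in a lattice rather than freely [13].

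In this work we construct a levitation sequence that reproduces the gravity-free propagator even when the pulses have unrelated intensities. We use the exactly solvable Demkov–Kunike pulse [14–16], whose pairwise rephasing is familiar in magnetic resonance and photon echoes [17,18]. Recoil levitation and the two-level solution belong to those earlier works. Our contribution is the equivalence with microgravity, its independence of each pulse's intensity, and its extension to trapped interacting gases with explicit error bounds.

## Results

**Limits of a compensating light shift**

A time-averaged dipole potential $U=-\kappa I$ is linear in the intensity $I$. Suppose it cancels gravity to within $\delta\,g$ for every power within a factor $1\pm\delta_P$ of nominal. Comparing the two extreme powers gives $(1+\delta_P)/(1-\delta_P)\le(1+\delta)/(1-\delta)$, so $\delta\ge\delta_P$.

Moreover, $I\ge0$ and $|\partial_zI|\ge(1-\delta)mg/|\kappa|$. A horizontal beam covering a height $L$ and a width $D$ must therefore carry a power

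$$P\ge(1-\delta)\frac{mgDL^2}{2|\kappa|}.\tag{1}$$

For $^{87}$Rb at 1064 nm, $\kappa\approx2.1\times10^{-36}\,\mathrm{J\,m^2/W}$, so a region of 20 mm by 0.4 mm needs about 50 kW. No painting pattern avoids either limit.

**Engineering weightlessness from photon recoil**

Two vertical counter-propagating beams couple ground states $|1\rangle$ and $|2\rangle$ with two-photon wavenumber $K$. Each cycle contains two adjacent pulses of duration $2t_c$. Pulse A has direction $s=+1$ and drives $|1\rangle\to|2\rangle$. Pulse B has $s=-1$ and drives $|2\rangle\to|1\rangle$. Each adds an upward velocity $v_K=\hbar K/m$, and the cycle repeats with period

$$T=\frac{2\hbar K}{mg}.\tag{2}$$

Let $Z(t)$ be the periodic path that falls freely except for a velocity jump $v_K$ at the centre of each pulse. With $t$ measured from the centre of pulse $j$, the path $Z_j(t)=Z(t)-v_K|t|/2$ is a free-fall parabola throughout that pulse. We choose the coupling

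$$H_L=\frac{\hbar\alpha_j}{\tau}\,\mathrm{sech}\frac{t}{\tau}\;e^{i(sKz-\Phi_j)}|2\rangle\langle1|+\mathrm{h.c.},\qquad
\Phi_j=sKZ_j(t)-2\beta\ln\cosh\frac{t}{\tau}+\varphi_j,\tag{3}$$

for $|t|\le t_c$. The width $\tau$ and chirp $\beta\ge1$ are set electronically, and $\varphi_j$ is an arbitrary phase. The amplitude $\alpha_j$ is proportional to the laser power. It may take any value in $[\beta,\alpha_{\max}]$ and may change from pulse to pulse.

Any trap is moved along $Z(t)$, as is straightforward for a painted potential. We compare the motion relative to $Z(t)$ with that of the same gas in true microgravity,

$$H_0=\sum_{l=1}^N\frac{\mathbf p_l^2}{2m}+W(\mathbf r_1,\dots,\mathbf r_N,t),\tag{4}$$

where $W$ contains the trap and the interactions. The model assumes two levels, plane waves, uniform $g$ and a state-independent $W$. Corrections are estimated separately below.

For vertical momentum $p$, define

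$$\nu=\frac{K\tau p}{2m},\qquad
\epsilon(p)=\min\Big\{1,\frac{\cosh^2\pi\nu}{\cosh^2\pi\beta}\Big\},\qquad
\zeta=2\alpha_{\max}e^{-t_c/\tau},\qquad
q(p)=\sqrt{\epsilon(p)}+2\zeta.\tag{5}$$

We show in Methods that $q(p)$ bounds the amplitude for one pulse to fail.

**Matter-wave dynamics independent of intensity**

We first treat noninteracting atoms. The trap may act horizontally at all times, and vertically at all times outside the two pulses.

*Result 1.* An atom that makes both transitions evolves under $H_0$, with one extra factor applied at the time of the pulses:

$$M(p)=e^{i\chi}\sqrt{r(\alpha_A)\,r(\alpha_B)}\;w(p)+R(p),\qquad |R|\le4\zeta\big(\zeta+\sqrt{\epsilon}\big).\tag{6}$$

The phase $\chi$ does not depend on $p$, and

$$r(\alpha)=\frac{\cosh2\pi\beta-\cos\big(2\pi\sqrt{\alpha^2-\beta^2}\big)}{\cosh2\pi\beta+1},\qquad
w(p)=\frac{\cosh2\pi\beta+1}{\cosh2\pi\beta+\cosh2\pi\nu}.\tag{7}$$

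If the $\varphi_j$ are independent and uniformly random, the fidelity with the true microgravity state after $n$ cycles obeys

$$\mathcal F_n\ge1-2\sum_{k=1}^n\big\|q(p)^2\psi_k\big\|.\tag{8}$$

Here $\psi_k$ is the microgravity state at the $k$th pulse pair, and atoms that miss a transition count as errors.

Apart from the truncation term $R$, the intensities enter Eq. (6) only through a number. They change how many atoms remain levitated but leave the normalized state of those atoms unchanged. Since $w$ is real and positive, the light adds no force, no change of mass and no velocity-dependent phase. The filter $w$ is flat to within $\epsilon$, which is exponentially small for $|\nu|<\beta$. The height of the cloud appears nowhere in these formulas.

**Continuous confinement and interaction effects**

We now allow interactions and leave the trap on throughout. Each cycle starts with all atoms in $|1\rangle$, any remainder in $|2\rangle$ having been removed. Let $f_A$ and $f_B$ be the mean fractions in the wrong state after the two pulses. We define $a_{\rm res}$ as the change in mean vertical momentum over the cycle, less the impulse of the trap, divided by $NmT$. Atoms that miss a transition are included.

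*Result 2.* For every $N$,

$$a_{\rm res}=-g\big(f_A+\tfrac12f_B\big),\qquad |a_{\rm res}|\le3gx^2,\tag{9}$$

where either of the following values of $x$ may be used.

(i) If $|\partial W/\partial z_l|\le F$ for every atom, then

$$x=\bar q+\eta,\qquad \eta=2KFt_c^2/m.\tag{10}$$

Here $\bar q$ bounds the rms value of $q(p)$ over the atoms that enter either pulse in the intended state.

(ii) For any $W$, including short-range interactions and hard walls,

$$x=q(0)+K\bar v\,\big[\tau(1+\ln4\alpha_{\max})+q(0)\,t_c\big].\tag{11}$$

Here $\bar v$ bounds the rms value of $p/m$, during the pulses, of the atoms on the intended spin trajectory (see Methods).

In case (i) the many-body state is controlled as well. The operator for all atoms to make both transitions differs, by at most $2N\eta$ in norm, from the propagator of $H_0$ with $\prod_lM(p_l)$ inserted between the pulses.

Shortening the pulses at fixed $\alpha$, $\beta$ and $t_c/\tau$ drives $x$ to $q(0)$ in both cases. This raises the peak power but changes neither the mean power nor the photon scattering rate.

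**Performance for rubidium-87**

We take the clock states $|F=1,m_F=0\rangle$ and $|F=2,m_F=0\rangle$ and light at 790 nm, where the scalar light shift vanishes. Then $v_K=11.6$ mm/s and $T=2.37$ ms, or 422 cycles per second. We choose

$$\tau=7\,\mu\mathrm s,\qquad t_c=12\tau,\qquad\beta=3,\qquad3\le\alpha_j\le4.$$

The pulses fill 14% of each cycle, $Z(t)$ spans $6\,\mu$m, and $\zeta=4.9\times10^{-5}$.

The range $|\nu|\le1$ corresponds to speeds up to 17.9 mm/s, which includes the $\pm17.2$ mm/s beam-splitter arms of Ref. [6]. In this range $\epsilon\le3.6\times10^{-6}$ and $|R|\le3.8\times10^{-7}$. Equation (8) then limits the infidelity after one second to $3.3\times10^{-3}$. The spurious phase between two arms is at most $2\times422\times3.8\times10^{-7}\approx3.2\times10^{-4}$ rad, however the amplitudes vary within their range.

For an interacting gas with speeds below 1 mm/s and $F\le10^{-4}mg$, we find $\bar q=2.6\times10^{-4}$ and $\eta=2.2\times10^{-4}$. Hence

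$$|a_{\rm res}|\le7\times10^{-7}g.\tag{12}$$

For scale, $10^{-4}mg$ is about the largest mean-field force in a condensate of $10^5$ atoms with a radius of $46\,\mu$m. Bound (ii) assumes nothing about the forces and is cruder. For $\bar v=0.05$ mm/s it gives $1.4\times10^{-3}g$, or $1.7\times10^{-5}g$ with pulses ten times shorter.

| | Painted gradient [6] | This sequence (calculated) |
|---|---|---|
| Residual acceleration | $(-7\pm12)\times10^{-3}g$, measured | $\le7\times10^{-7}g$, Eq. (12) |
| Effect of a 1% power error | $10^{-2}g$, calculated | Same bound holds |
| Spurious phase in 1 s, arms $300\,\mu$m apart | $4\times10^4$ rad for a 1% error, calculated | $\le3.2\times10^{-4}$ rad |
| Height | 0.4 mm | 20 mm (estimate) |
| Mean power | 1.6 W | 0.08 W (estimate) |

The last two entries assume beams of 1 mm waist with a peak power of 2.2 W each. Spontaneous scattering, estimated at $0.046\ \mathrm s^{-1}$, is then the main loss.

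The pulse shape is also economical. For a given velocity range and failure probability, the product of peak Rabi frequency and pulse area can be brought asymptotically within a factor $\pi$ of the minimum for any pulse (see Methods).

## Discussion

We have shown that recoil can reproduce the quantum dynamics of microgravity without tying them to the laser power. The lift $2\hbar K/mT$ depends only on a wavelength, a clock and the atomic mass. Compared with painted gradients, this removes the limit $\delta\ge\delta_P$ and the growth of power with height. Compared with earlier pulsed suspension and adiabatic kicks, it gives the full propagator, removes the need to match intensities, and covers trapped interacting gases. An interferometer could therefore operate while the atoms are supported.

The comparison with Ref. [6] sets a calculation against a measurement, and an apparatus will have errors outside the model. Tilted wavefronts give a horizontal acceleration of $g$ times the tilt, so micro-$g$ operation in all directions requires microradian alignment and flatness. We expect this to set the practical floor. Intensity noise within a single pulse and the few-percent differences between rubidium scattering lengths are not covered by the bounds. They do not affect the momentum balance in Eq. (9).

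The method also requires two long-lived internal states and a small periodic motion of the trap. Result 2 takes the velocity distribution in each cycle as an input; we have not proved a long-time heating bound for dense gases. Dilute, expanded gases, for which microgravity is most valuable, are the regime in which the bounds are strongest.

## Methods

**Co-moving frame**

Let $\sigma_z=|2\rangle\langle2|-|1\rangle\langle1|$. During pulse $j$ we substitute, for each atom,

$$\Psi_{\rm lab}(z,t)=\exp\Big\{\frac{im\dot Z_jz}{\hbar}+\frac i2(sKz-\Phi_j)\sigma_z\Big\}\,\Psi\big(z-Z(t),t\big).$$

The coupling becomes proportional to $\sigma_x$, and the momentum becomes $p+m\dot Z_j+s\hbar K\sigma_z/2$. The time derivative adds $m\ddot Z_jz-\hbar\dot\Phi_j\sigma_z/2-\dot Zp$.

Since $\ddot Z_j=-g$, gravity cancels. The term $s\hbar K\dot Z_j\sigma_z/2$ from the kinetic energy cancels the first part of $\dot\Phi_j$. Using $\dot Z-\dot Z_j=(v_K/2)\,\mathrm{sgn}\,t$ and dropping c-numbers, we obtain exactly

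$$H=H_0+\sum_lS_l,\qquad
S=\frac\hbar\tau\Big[\nu\,(s\sigma_z-\mathrm{sgn}\,t)+\beta\tanh\frac t\tau\,\sigma_z+\alpha\,\mathrm{sech}\frac t\tau\,\sigma_x\Big].\tag{13}$$

At both ends of a pulse the intended state has $s\sigma_z=\mathrm{sgn}\,t$. On that state the substitution is the Galilean boost to $Z(t)$, up to a global phase. The same boost gives $H_0$ between pulse pairs, so successive frames join correctly.

Under the hypotheses of Result 1, $S$ commutes with $H_0$ during the pulses. The $\mathrm{sgn}\,t$ term integrates to zero, leaving a two-level problem at each $p$.

**Transfer amplitude**

We rederive the Demkov–Kunike solution to display its phase. Take $s=1$, $\xi=t/\tau$ and $\theta=\nu\xi+\beta\ln(2\cosh\xi)$. Write the amplitudes of $|1\rangle$ and $|2\rangle$ as $e^{i\theta}u_1$ and $e^{-i\theta}u_2$. With

$$y=\tfrac12(1+\tanh\xi),\qquad c=\tfrac12+i(\nu-\beta),\qquad c'=\tfrac12-i(\nu+\beta),$$

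the Schrödinger equation reads

$$i\frac{du_1}{dy}=\alpha\,y^{-c}(1-y)^{-c'}u_2,\qquad
i\frac{du_2}{dy}=\alpha\,y^{c-1}(1-y)^{c'-1}u_1.$$

Eliminating $u_2$ gives

$$y(1-y)u_1''+[c-(1-2i\beta)y]\,u_1'+\alpha^2u_1=0.$$

This is the hypergeometric equation with parameters $\lambda_\pm=-i\beta\pm\gamma$, where $\gamma=\sqrt{\alpha^2-\beta^2}$. For an untruncated pulse starting in $|1\rangle$, $u_1={}_2F_1(\lambda_+,\lambda_-;c;y)$. Differentiation and Euler's transformation give

$$u_2=-\frac{i\alpha}{c}\,y^c\,{}_2F_1(c-\lambda_+,c-\lambda_-;c+1;y).$$

Because $\mathrm{Re}\,c'>0$, Gauss's theorem applies at $y=1$. The transfer amplitude is

$$b=h(\alpha)\,G(\nu),\qquad
h=\frac{-i\alpha}{\Gamma(1+\lambda_+)\Gamma(1+\lambda_-)},\qquad
G=\Gamma\big(\tfrac12+i\nu-i\beta\big)\,\Gamma\big(\tfrac12-i\nu-i\beta\big).\tag{14}$$

The factor $h$ contains no velocity, while $G$ contains no intensity and is even in $\nu$. The reflection formula for $\Gamma$, with $\lambda_\pm^*=-\lambda_\mp$, gives

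$$|h|^2=\frac{\cosh2\pi\beta-\cos2\pi\gamma}{2\pi^2},\qquad
|G|^2=\frac{2\pi^2}{\cosh2\pi\beta+\cosh2\pi\nu}.$$

Thus $|b|^2=r(\alpha)w(p)$. For $\alpha\ge\beta$ the failure amplitude $a$ obeys

$$|a|^2=\frac{\cos2\pi\gamma+\cosh2\pi\nu}{\cosh2\pi\beta+\cosh2\pi\nu}\le\epsilon(p).$$

Pulse B has $\nu\to-\nu$ and drives the reverse transition. The two-level propagator lies in SU(2), so this amplitude is $-h(\alpha_B)^*G(-\nu)^*$. The product for the pair is

$$-h(\alpha_A)\,h(\alpha_B)^*\,|G(\nu)|^2,$$

whose phase is independent of $p$ for any $\alpha_A$ and $\alpha_B$. Returning from $u_{1,2}$ to the original amplitudes adds the phase $\theta(t_c/\tau)+\theta(-t_c/\tau)$, which is also independent of $\nu$. This gives the first term of Eq. (6).

**Finite pulses and repeated cycles**

In the variables $u_{1,2}$, the untruncated propagator is $V_+U_cV_-$. Here $U_c$ covers $|t|\le t_c$ and $V_\pm$ cover the tails. The integral of $\alpha\,\mathrm{sech}\,\xi$ over either tail is at most $\zeta$. The off-diagonal elements of $V_\pm$ therefore have modulus at most $\zeta$. A second integration shows that the diagonal elements lie within $\zeta^2/2$ of 1.

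Multiplying out $U_c=V_+^\dagger(V_+U_cV_-)V_-^\dagger$ gives

$$|b_c-b|\le2\zeta^2+2\zeta|a|,\qquad |a_c|\le|a|+2\zeta\le q(p).$$

Adding the errors of the two pulses proves the bound on $R$. Since $1-\epsilon\le\sqrt{r(\alpha_A)r(\alpha_B)}\,w\le1$, it follows that

$$|M-e^{i\chi}|\le\epsilon+4\zeta\sqrt\epsilon+4\zeta^2=q^2.$$

We also have $|M|\le1$. A telescoping sum then shows that the branch which makes all $2n$ transitions lies within $\sum_k\|q^2\psi_k\|$ of the microgravity state, up to a global phase.

The $1\to2$, $2\to1$ and diagonal parts of a pulse propagator carry the factors $e^{-i\varphi_j}$, $e^{i\varphi_j}$ and 1. Averaging over the $\varphi_j$ removes all cross terms between them. The density operator is thus the contribution of this branch plus a positive operator. Equation (8) follows from $(1-d)^2\ge1-2d$.

**Interacting gases**

The coupling commutes with $P_z-s\hbar KN_2$, where $P_z$ is the total vertical momentum and $N_2$ counts atoms in $|2\rangle$. Pulses A and B therefore deliver mean momenta $N\hbar K(1-f_A)$ and $N\hbar K(1-f_A-f_B)$. Gravity removes $2N\hbar K$ per cycle. This proves the identity in Eq. (9). The inequality follows once we show that $\sqrt{f_A}\le x$ and $\sqrt{f_B}\le2x$.

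*Case (i).* Select an atom $l$ and use the interaction picture of $H-S_l$, referred to the start of the pulse. This Hamiltonian does not act on spin $l$, and it changes $p_l$ at the rate $-\partial W/\partial z_l$. Hence

$$\|p_l(t)-p_l(-t_c)\|\le F\,(t+t_c).$$

Freezing $p_l$ at its initial value changes $S_l$ by at most $v_KF(t+t_c)$. By Duhamel's formula, the propagator changes by at most $v_KF(2t_c)^2/2\hbar=\eta$. The frozen problem is the one solved above, so the component that enters in the intended state fails with norm at most $\bar q+\eta=x$. In pulse B, the component that enters in the wrong state adds at most its own norm, $\sqrt{f_A}\le x$.

For the many-body statement, use the interaction picture of $H_0$ and freeze all $N$ momenta at the instant between the pulses. Each atom contributes at most $\eta$ per pulse, for a total of $2N\eta$.

*Case (ii).* Let $|+\rangle$ solve the spin problem at $\nu=0$, starting at $-t_c$ in the intended state. This is the intended spin trajectory. Let $|-\rangle$ be the orthogonal solution, and let $\Psi_\pm$ be the components of $\Psi$ with spin $l$ in these states. The hypothesis on $\bar v$ is $\|p_l\Psi_+\|\le m\bar v$.

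Only the term $\hbar s\nu\sigma_z/\tau$ couples $\Psi_+$ to $\Psi_-$, and $|\langle-|\sigma_z|+\rangle|=2|u_1u_2|$. Therefore

$$\frac{d}{dt}\|\Psi_-\|\le K\bar v\,|u_1u_2|.$$

Before the pulse centre, the transferred amplitude is at most $2\alpha e^{-|\xi|}$. After it, the untransferred amplitude is at most $q(0)+2\alpha e^{-|\xi|}$. Since also $|u_1u_2|\le\frac12$,

$$\int|u_1u_2|\,dt\le\tau(1+\ln4\alpha)+q(0)\,t_c.$$

The final failure amplitude is at most $q(0)+\|\Psi_-\|$. The norm $\|\Psi_-\|$ starts at zero for A and at $\sqrt{f_A}$ for B. This proves Eq. (11).

**Minimum optical cost**

Consider any finite pulse with complex Rabi frequency $\Omega(t)$, and let $a(\Delta)$ be its failure amplitude at constant detuning $\Delta$. The Zakharov–Shabat trace formula [19] implies

$$\int|\Omega|^2dt\ge\frac2\pi\int\ln\frac1{|a(\Delta)|^2}\,d\Delta.$$

A failure probability below $\epsilon_0$ for all $|v|\le v_0$ therefore requires

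$$\Omega_{\max}\int|\Omega|\,dt\ge\frac4\pi Kv_0\ln\frac1{\epsilon_0}.$$

Now choose $\alpha=\beta=\pi^{-1}\ln(4/\epsilon_0)$ and $\tau=\beta/Kv_0$. Then $|\nu|\le\beta/2$, so $\epsilon\le4e^{-\pi\beta}=\epsilon_0$. The same product equals $4\pi\beta^2/\tau=4Kv_0\ln(4/\epsilon_0)$, which is asymptotically $\pi$ times the lower bound.

**Estimates beyond the model**

We use the far-detuned alkali light shift and scattering rate of Ref. [20]. Let $\Delta_1$ and $\Delta_2$ be the detunings from the D lines, and let $u=3.8\times10^{-22}\,\mathrm{J\,m^2\,W^{-1}s^{-1}}$ be the prefactor of the light shift. Two $\sigma^+$ beams of intensity $I$ give $\hbar\Omega=2uI|\Delta_2^{-1}-\Delta_1^{-1}|$.

At 790 nm, $\Delta_1=-\Delta_2/2=\Delta_{\rm FS}/3$, with $\Delta_{\rm FS}=2\pi\times7.12$ THz. Hence $\hbar\Omega=9uI/\Delta_{\rm FS}$. The scattering rate is about $3\Gamma_{\rm nat}\Omega/\Delta_{\rm FS}=2.5\times10^{-6}\,\Omega$, where $\Gamma_{\rm nat}$ is the natural linewidth. For $\alpha=3.5$, the peak Rabi frequency is $10^6\ \mathrm s^{-1}$ and the pulse area is 22. These values give the powers and scattering rate quoted above.

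A 1 mm waist has a Rayleigh range $z_R=4.0$ m. Within a radius $\rho=0.2$ mm and heights $|z|\le10$ mm, the intensity varies by 8%. The recoil tilts by at most $\rho|z|/z_R^2=1.3\times10^{-7}$. Earth's gravity gradient adds $3\times10^{-9}g$. Detuning the laser from the zero of the scalar shift adds about $4\times10^{-7}g$ per GHz horizontally.

The differential light shift is $3\omega_{\rm hf}\Omega/\Delta_{\rm FS}\approx3\times10^{-3}\,\Omega$, where $\omega_{\rm hf}$ is the hyperfine splitting. It exerts no vertical force but adds a small velocity-dependent phase. Alternating the chirp, an idea used in Ref. [12], removes its steady part exactly. For any detuning error even in $t$, the replacement $\beta\to-\beta$ reverses the time order of a real symmetric Hamiltonian and so transposes its propagator. It follows that $M\to M^*$ up to a constant phase. For free vertical motion, two such cycles with equal amplitudes multiply to $|M|^2$. Only the effect of intensity changes between the cycles remains, suppressed by the factor $3\times10^{-3}$.

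## References

1. T. van Zoest *et al.*, Science **328**, 1540 (2010).
2. D. Becker *et al.*, Nature **562**, 391 (2018).
3. A. Di Carli *et al.*, "Interferometric measurement of micro-g acceleration with levitated atoms," arXiv:1905.03586.
4. K. Shibata *et al.*, "Compensation of gravity on cold atoms by a linear optical potential," arXiv:1907.13497.
5. D. Gochnauer *et al.*, "Interferometry in an atomic fountain with ytterbium Bose–Einstein condensates," arXiv:2107.09117.
6. C. LeDesma, K. Mehling, T. Rojo and M. Holland, "Optical creation of synthetic microgravity for quantum degenerate gases," arXiv:2606.14985.
7. F. Impens, P. Bouyer and Ch. J. Bordé, Appl. Phys. B **84**, 603 (2006).
8. F. Impens, F. Pereira Dos Santos and Ch. J. Bordé, "The theory of quantum levitators," arXiv:1103.0639.
9. K. J. Hughes, J. H. T. Burke and C. A. Sackett, Phys. Rev. Lett. **102**, 150403 (2009).
10. K. Kotru, D. L. Butts, J. M. Kinast and R. E. Stoner, Phys. Rev. Lett. **115**, 103001 (2015).
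11. M. Jaffe, V. Xu, P. Haslinger, H. Müller and P. Hamilton, Phys. Rev. Lett. **121**, 040402 (2018).
12. L. Qiu *et al.*, "Spinor matterwave control with nanosecond spin-dependent kicks," arXiv:2202.09709.
13. X. Chai *et al.*, "Continuously trapped matter-wave interferometry in magic Floquet-Bloch band structures," arXiv:2506.11881.
14. Yu. N. Demkov and M. Kunike, Vestn. Leningr. Univ. Fiz. Khim. **16**, 39 (1969).
15. F. T. Hioe, Phys. Rev. A **30**, 2100 (1984).
16. M. S. Silver, R. I. Joseph and D. I. Hoult, Phys. Rev. A **31**, 2753 (1985).
17. J.-Y. Park and M. Garwood, Magn. Reson. Med. **61**, 175 (2009).
18. M. F. Pascual-Winter *et al.*, "Securing coherence rephasing with a pair of adiabatic rapid passages," arXiv:1302.4839.
19. C. L. Epstein, J. Magn. Reson. **167**, 185 (2004).
20. R. Grimm, M. Weidemüller and Yu. B. Ovchinnikov, Adv. At. Mol. Opt. Phys. **42**, 95 (2000).
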